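\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bvarpi}{\boldsymbol{\varpi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\qbinom}[2]{\genfrac[]{0pt}0{#1}{#2}}

\begin{document}

\title[Classical decompositions by inclusion--exclusion]{Prime representations in the Hernandez--Leclerc category: classical decompositions by inclusion--exclusion}
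\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barth and Kus which expresses the graded multiplicities of the prime representations in the Hernandez--Leclerc category of type $A$ as numbers of lattice points in polytopes. The graded limit of such a representation is a level one Demazure module modulo a sum of smaller ones, so its character is an alternating sum of characters of local Weyl modules. The inequalities which define the polytopes produce the same alternating sum. The argument applies to a larger family of quotients of local Weyl modules.
\end{abstract}

\maketitle

\section{Introduction}
A finite-dimensional irreducible representation of a quantum affine algebra is determined by its Drinfeld polynomials \cite{CP95}, but it is hard to read off from them how it decomposes under the quantum group of finite type. The problem often becomes accessible in the graded limit, a module for the current algebra with the same classical multiplicities and an additional grading.

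Let $\lie g=\lie{sl}_{n+1}$. Hernandez and Leclerc \cite{HL10,HL13} introduced tensor subcategories which categorify cluster algebras of type $A_n$ (see also \cite{BC19}). Apart from Kirillov--Reshetikhin modules, their prime objects are the representations $V_q(\bpi)$ with $\bpi\in\mathcal P^+_{\mathbb Z}(1)$. Brito, Chari and Moura \cite{BCM} presented the graded limits $L(\bpi)$ by generators and relations and identified them with level two Demazure modules. Barth and Kus \cite[Theorem 4]{BK} then showed that the graded multiplicities of $L(\bpi)$ count lattice points in explicit polytopes. They realize the dual of a multiplicity space as a space of rational functions, filter it by specialization maps, and determine the image of each step by an analysis of monomial ideals. The purpose of this paper is to prove their theorem by a counting argument, which we now outline.

The module $L(\bpi)$ is a quotient of the local Weyl module $W(\lambda)$, $\lambda=\wt(\bpi)$, by one relation for each interval $I$ between consecutive nodes in the support of $\lambda$. For a set of nodes $J$ let $\alpha_J$ be the sum of the corresponding simple roots. We make two observations.
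\begin{enumerate}
\item Inside a level one module for the affine algebra, the relation attached to $I$ is an extremal vector, and it generates a copy of $W(\lambda-\alpha_I)$. The copies attached to several intervals with union $J$ intersect in $W(\lambda-\alpha_J)$.
\item Each interval also contributes one inequality to the polytopes. The points violating the inequalities of several intervals with union $J$ correspond, by deleting one box at each node of $J$, to the terms of the fermionic formula for $W(\lambda-\alpha_J)$.
\end{enumerate}
Inclusion--exclusion thus gives the same expression for both sides of the theorem.

Besides the presentation from \cite{BCM}, we quote three general results, none of which involves $L(\bpi)$ or its additional relations. They are the realization of local Weyl modules as level one Demazure modules (Theorem~\ref{thmCL}), the existence of a basis compatible with all Demazure submodules (Theorem~\ref{thmLi}), and the classical fermionic formula for local Weyl modules (Theorem~\ref{thmF}). The last of these is an input of the original proof as well, where it enters through the appeal to \cite{N17} in \cite[\S6.3]{BK}. No result proved in \cite{BK} is used here.

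The closest earlier work, after \cite{BK}, is that of Biswal, Chari, Shereen and Wand \cite{BCSW}. They expand the characters of all $\lie g$-stable level two Demazure modules in characters of local Weyl modules, by recursions which come from exact sequences and rely on quantum affine algebras. For $L(\bpi)$ our identity \eqref{alt} is, after collecting terms, a case of their expansion; here it is proved directly. The embedding of $W(\lambda-\alpha)$ in $W(\lambda)$ through a level one module is known; it is used for simple roots $\alpha$ by Khoroshkin and Makedonskyi \cite{KM26}, who work with the distributive lattice of Demazure submodules in \cite{KM25}. Adding rows of length one is a standard operation on rigged configurations \cite{KSS02}, and sorting objects by a minimal dominant weight is the idea behind Lascoux's atoms (see \cite{Sh01}).

\textit{Organization of the paper:} Section~\ref{section2} fixes the notation and recalls the presentation of the graded limits. Section~\ref{section3} contains the theorem and an extension of it. We prove the alternating character formula in Section~\ref{section4} and match it with the lattice points in Section~\ref{section5}.

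\section{Current algebras and prime representations}\label{section2}

\subsection{} Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be the usual triangular decomposition. We write $R^+$ for the positive roots, $\alpha_i$ and $\varpi_i$ ($i\in[1,n]$) for the simple roots and fundamental weights, and $\cW$ for the Weyl group, with longest element $w_0$. The symbols $Q,Q^+,P,P^+$ have their usual meaning, and $\eta\le\nu$ means $\nu-\eta\in Q^+$. The invariant form is normalized by $(\alpha_i,\alpha_i)=2$, and $\lambda_i=(\lambda,\alpha_i)$. For $\alpha\in R^+$ let $x^\pm_\alpha$ be the matrix unit of weight $\pm\alpha$ and $h_\alpha=[x^+_\alpha,x^-_\alpha]$. For $J\subseteq[1,n]$ put $\alpha_J=\sum_{i\in J}\alpha_i$; this is a root if $J$ is a non-empty interval.

\subsection{} Let $\mathbf U$ be the enveloping algebra of $\lie g[t]=\lie g\otimes\mathbb C[t]$, graded by powers of $t$. For a finite-dimensional graded $\mathbf U$-module $V=\bigoplus_pV[p]$ and $\nu\in P^+$, let $[V:\tau_p^*V(\nu)]$ be the multiplicity of the irreducible $\lie g$-module $V(\nu)$ in $V[p]$. It is zero by convention if $\nu\notin P^+$. Set
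\[
[V:V(\nu)]_q=\sum_p\,[V:\tau_p^*V(\nu)]\,q^p,\qquad \ch V=\sum_pq^p\ch_{\lie h}V[p].
\]
The local Weyl module $W(\lambda)$, $\lambda\in P^+$, is generated by a vector $w_\lambda$ of degree zero subject to
\[
\lie n^+[t]w_\lambda=0,\qquad (h\otimes t^r)w_\lambda=\delta_{r,0}\lambda(h)w_\lambda\ \ (h\in\lie h,\ r\ge0),\qquad (x^-_{\alpha_i})^{\lambda_i+1}w_\lambda=0\ \ (i\in[1,n]).
\]
It is finite-dimensional and its weights are $\le\lambda$.

\subsection{} Let $\bvarpi_{i,a}$ be the $n$-tuple of polynomials with $i$-th entry $1-au$ and all other entries $1$. The set $\mathcal P^+_{\mathbb Z}(1)$ consists of the products
\[
\bpi=\bvarpi_{i_1,a_1}\cdots\bvarpi_{i_k,a_k},\qquad i_1<\dots<i_k,\quad a_j\in q^{\mathbb Z},\quad a_{j+1}=a_jq^{\epsilon_j(i_{j+1}-i_j+2)},
\]
where the signs $\epsilon_j=\pm1$ alternate. Put $\wt(\bpi)=\varpi_{i_1}+\dots+\varpi_{i_k}$. The graded limit $L(\bpi)$ is obtained from the irreducible representation $V_q(\bpi)$ of the quantum loop algebra by specializing $q$ to $1$, restricting to $\lie g[t]$ and shifting the variable $t$. As in \cite{BK}, we access it only through the following result of \cite{BCM}.

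\begin{thm}\label{thmBCM}
Let $\bpi$ be as above and $\lambda=\wt(\bpi)$. As a graded module, $L(\bpi)$ is the quotient of $W(\lambda)$ by the submodule generated by the vectors $(x^-_{\alpha_I}\otimes t)w_\lambda$, where $I=[i_j,i_{j+1}]$ and $1\le j<k$.\hfill\qed
\end{thm}

\section{The main results}\label{section3}

\subsection{} Let $\lambda\in P^+$ and $\gamma=\sum_ir_i\alpha_i\in Q^+$, and put $|\gamma|=\sum_ir_i$. A multipartition of $\gamma$ is a tuple $\bmu=(\mu_1,\dots,\mu_n)$ of partitions $\mu_i=(\mu_i^1\ge\mu_i^2\ge\cdots)$ with $|\mu_i|=r_i$. We set $\mu_0=\mu_{n+1}=\emptyset$. The diagram of $\mu_i$ has $d(\mu_i)$ rows, $m_{i,r}$ of which have length $r$, and its first $s$ columns contain $\mu_i(s)$ boxes. Following \cite{BK}, define
\[
P^{\bmu,\lambda}_{s,i}=\lambda_i-2\mu_i(s)+\mu_{i-1}(s)+\mu_{i+1}(s),\qquad
K^\lambda_{\bmu}=\sum_{i=1}^n\Big(\sum_{j=1}^{r_i}\big(2j\mu_i^j-\mu_{i+1}(\mu_i^j)\big)-\lambda_id(\mu_i)\Big).
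\]

\begin{thm}[Barth--Kus]\label{mainthm}
Let $\bpi=\bvarpi_{i_1,a_1}\cdots\bvarpi_{i_k,a_k}\in\mathcal P^+_{\mathbb Z}(1)$, $\lambda=\wt(\bpi)$, $\gamma=\sum_ir_i\alpha_i\in Q^+$ and $p\in\mathbb Z_+$. Then
\[
[L(\bpi):\tau_p^*V(\lambda-\gamma)]=\sum_{\bmu}L^p_{\bmu}.
\]
Here $\bmu$ runs over the multipartitions of $\gamma$, and $L^p_{\bmu}$ is the number of integer points $(C_{d,r,i})$, indexed by $1\le i\le n$, $1\le r\le r_i$, $1\le d\le m_{i,r}$, such that
\begin{gather}
C_{d,r,i}\ge0\ \text{ for all }d,r,i,\qquad\sum_{d=1}^{m_{i,r}}C_{d,r,i}\le P^{\bmu,\lambda}_{r,i}\ \text{ for all }r,i,\label{c1}\\
\sum_{i\in I}C_{m_{i,1},1,i}\ge1\ \text{ for all }I\in\cA,\label{c2}\\
\sum_{i,r,d}d\cdot C_{d,r,i}=-p+|\gamma|-K^\lambda_{\bmu},\label{c3}
\end{gather}
where $\cA=\{[i_j,i_{j+1}]:1\le j<k\}$.
\end{thm}

Two conventions are understood. Empty sums are zero, so \eqref{c1} demands $P^{\bmu,\lambda}_{r,i}\ge0$ even if $m_{i,r}=0$. Also, the symbol $C_{0,1,i}$ is not a coordinate and is read as $1$. Thus the inequality for $I$ in \eqref{c2} is void unless every $\mu_i$, $i\in I$, has a row of length one. This is the reading used in the example of \cite[\S3.2]{BK}; the value $C_{0,1,i}=0$ would give the wrong answer for $\gamma=0$ and $k\ge2$.

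\begin{example}
Let $n=3$, $\lambda=\varpi_1+\varpi_2+\varpi_3$ and $\gamma=\alpha_1+\alpha_2+\alpha_3$. The only multipartition is $((1),(1),(1))$, for which $K^\lambda_{\bmu}=1$ and the numbers $P^{\bmu,\lambda}_{1,i}$ are $0,1,0$. So \eqref{c1} has two solutions, and \eqref{c2} selects the one with $C_{1,1,2}=1$. By \eqref{c3} we get $[L(\bpi):V(\varpi_2)]_q=q$.
\end{example}

\subsection{}\label{general} The shape of $\wt(\bpi)$ plays no role in the proof. Given $\lambda\in P^+$, call a set $\cA$ of non-empty intervals in $[1,n]$ \emph{admissible} if $\lambda-\alpha_I\in P^+$ for all $I\in\cA$. In this case $(\lambda,\alpha_I)\ge2$, and we define the truncated module
\[
M_{\cA,\lambda}=W(\lambda)\Big/\sum_{I\in\cA}\mathbf U\cdot\big(x^-_{\alpha_I}\otimes t^{(\lambda,\alpha_I)-1}\big)w_\lambda .
\]

\begin{thm}\label{genthm}
Let $\lambda\in P^+$, let $\cA$ be admissible, and let $\gamma\in Q^+$, $p\in\mathbb Z_+$. Then $[M_{\cA,\lambda}:\tau_p^*V(\lambda-\gamma)]$ is the number of pairs consisting of a multipartition of $\gamma$ and an integer solution of \eqref{c1}--\eqref{c3}.
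\end{thm}

This contains Theorem~\ref{mainthm}. Indeed, for $\lambda=\wt(\bpi)$ and $I=[i_j,i_{j+1}]$ we have $(\lambda,\alpha_I)=2$ and, with $\varpi_0=\varpi_{n+1}=0$,
\[
\lambda-\alpha_I=\lambda-\varpi_{i_j}-\varpi_{i_{j+1}}+\varpi_{i_j-1}+\varpi_{i_{j+1}+1}\in P^+ .
\]
So $L(\bpi)\cong M_{\cA,\lambda}$ by Theorem~\ref{thmBCM}. An extension of this kind, for chains of consecutive intervals, is pointed out in the last remark of \cite{BK}.

\subsection{}\label{unions} From now on we fix $\lambda$ and an admissible set $\cA$. For $\cS\subseteq\cA$ and $\eta\in\lambda+Q$ put
\[
J(\cS)=\bigcup_{I\in\cS}I,\qquad\lambda^{\cS}=\lambda-\alpha_{J(\cS)},\qquad e(\eta)=\tfrac12\big((\lambda,\lambda)-(\eta,\eta)\big).
\]
The weight $\lambda^{\cS}$ is dominant. Indeed, if $i\in I\in\cS$, then $(\alpha_{J(\cS)},\alpha_i)\le(\alpha_I,\alpha_i)\le\lambda_i$, and if $i\notin J(\cS)$, then $(\alpha_{J(\cS)},\alpha_i)\le0$. Moreover, for $\eta\le\lambda$ the inequality $\eta\le\lambda-\alpha_J$ just says that $\alpha_i$ occurs in $\lambda-\eta$ for all $i\in J$. Hence, for $\eta\le\lambda$,
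\begin{equation}\label{meet}
\eta\le\lambda-\alpha_I\ \text{ for all }I\in\cS\quad\Longleftrightarrow\quad\eta\le\lambda^{\cS}.
\end{equation}

\section{Truncated modules and level one Demazure modules}\label{section4}

\subsection{} Let $\widehat{\lie g}=\lie g[t^{\pm1}]\oplus\mathbb C\mathbf c\oplus\mathbb C\mathbf d$ be the affine Lie algebra, with $\mathbf c$ central and
\[
[x\otimes t^r,y\otimes t^s]=[x,y]\otimes t^{r+s}+r\delta_{r,-s}\operatorname{tr}(xy)\,\mathbf c,\qquad[\mathbf d,x\otimes t^r]=r\,x\otimes t^r .
\]
Let $\widehat{\lie b}$ be its standard Borel subalgebra, $\delta$ the null root and $\Lambda_0$ the basic weight. By the formula for translations \cite[(6.5.2)]{Kac}, the weights
\[
\widehat\eta=\Lambda_0+\eta+e(\eta)\delta,\qquad\eta\in\lambda+Q,
\]
form one orbit of the affine Weyl group $\widehat{\cW}=\cW\ltimes Q$. It has level one, so it contains a dominant weight $\Lambda$. Let $\widehat V$ be the irreducible integrable module of highest weight $\Lambda$, graded by the eigenvalues of $\mathbf d$. Its weight space of weight $\widehat\eta$ is a line $\mathbb Cv_\eta$.

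For $\sigma\in\widehat{\cW}/\operatorname{Stab}(\Lambda)$ with $\sigma\Lambda=\widehat\eta$, the Demazure module $\widehat V_\sigma$ is the $\widehat{\lie b}$-submodule generated by $v_\eta$. For dominant $\nu\in\lambda+Q$ let $D(\nu)$ be the Demazure module generated by $v_{w_0\nu}$. It is $\lie g$-stable since $w_0\nu$ is antidominant, and so $D(\nu)=\mathbf Uv_\nu$.

We need two known theorems. The first is due to Chari and Loktev \cite{CL06}; see also \cite{FL07}.

\begin{thm}\label{thmCL}
For dominant $\nu\in\lambda+Q$, the assignment $w_\nu\mapsto v_\nu$ defines an isomorphism of $\mathbf U$-modules $W(\nu)\to D(\nu)$. In particular, $\ch D(\nu)=q^{e(\nu)}\ch W(\nu)$.\hfill\qed
\end{thm}

The second was proved by Littelmann \cite{Li98} for the integrable highest weight modules of any symmetrizable Kac--Moody algebra. His basis is indexed by Lakshmibai--Seshadri paths, and $\mathbf i$ is the initial direction of a path. Kashiwara \cite{Kas93} had shown earlier that the global basis is compatible with Demazure modules.

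\begin{thm}\label{thmLi}
There are a basis $\mathbf B$ of $\widehat V$ consisting of weight vectors and a map $\mathbf i:\mathbf B\to\widehat{\cW}/\operatorname{Stab}(\Lambda)$ such that every $\widehat V_\sigma$ is spanned by the $b\in\mathbf B$ with $\mathbf i(b)\le\sigma$ in the Bruhat order.\hfill\qed
\end{thm}

\subsection{}\label{extremal} The relations of $M_{\cA,\lambda}$ are extremal vectors, by the first part of the next lemma. We write $\eta^+$ for the dominant weight in $\cW\eta$.

\begin{lem}
Let $\eta\in\lambda+Q$.
\begin{enumerate}
\item If $\alpha\in R^+$ and $m=(\eta,\alpha)\ge1$, then $(x^-_\alpha\otimes t^{m-1})v_\eta$ is a non-zero multiple of $v_{\eta-\alpha}$.
\item If $\nu\in\lambda+Q$ is dominant, then $v_\eta\in D(\nu)$ if and only if $\eta^+\le\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The elements $E=x^-_\alpha\otimes t^{m-1}$, $F=x^+_\alpha\otimes t^{1-m}$ and $H=-h_\alpha+(m-1)\mathbf c$ form an $\lie{sl}_2$-triple which acts locally finitely on $\widehat V$. Since $Hv_\eta=-v_\eta$, we have $Ev_\eta\ne0$. As $e(\eta-\alpha)=e(\eta)+m-1$, this vector has weight $\widehat{\eta-\alpha}$.

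(2) Since $D(\nu)$ is a $\lie g$-submodule and $w\widehat\eta=\widehat{w\eta}$ for $w\in\cW$, we may assume that $\eta$ is dominant. If $v_\eta\in D(\nu)$, then $\eta$ is a weight of $W(\nu)$, so $\eta\le\nu$. Conversely, let $\eta\le\nu$, and choose $\xi$ minimal with $\eta\le\xi\le\nu$ and $v_\xi\in D(\nu)$. Suppose that $\xi\ne\eta$. Then $(\xi-\eta,\xi-\eta)>0$, so some $\alpha_i$ occurring in $\xi-\eta$ satisfies $(\xi,\alpha_i)>(\eta,\alpha_i)\ge0$. By (1) we get $v_{\xi-\alpha_i}\in D(\nu)$, which contradicts minimality.
\end{proof}

\subsection{}\label{character} We can now compute the character of $M_{\cA,\lambda}$.

\begin{prop}
We have
\begin{equation}\label{alt}
\ch M_{\cA,\lambda}=\sum_{\cS\subseteq\cA}(-1)^{|\cS|}\,q^{e(\lambda^{\cS})}\ch W(\lambda^{\cS}).
\end{equation}
\end{prop}

\begin{proof}
Theorem~\ref{thmCL} and Lemma~\ref{extremal}(1) give an isomorphism of graded modules
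\begin{equation}\label{quot}
M_{\cA,\lambda}\cong D(\lambda)\Big/\sum_{I\in\cA}D(\lambda-\alpha_I).
\end{equation}
For $b\in\mathbf B$ write $\mathbf i(b)\Lambda=\widehat\eta$ and put $\iota(b)=\eta^+$. By Theorem~\ref{thmLi},
\[
b\in\widehat V_\sigma\ \Longrightarrow\ \mathbf i(b)\le\sigma\ \Longrightarrow\ \widehat V_{\mathbf i(b)}\subseteq\widehat V_\sigma\ \Longrightarrow\ b\in\widehat V_\sigma .
\]
Thus $b\in\widehat V_\sigma$ if and only if $v_\eta\in\widehat V_\sigma$. By Lemma~\ref{extremal}(2), each $D(\nu)$ therefore has the basis
\[
\mathbf B(\nu)=\{b\in\mathbf B:\iota(b)\le\nu\}.
\]
So the finite set $\mathbf B(\lambda)\setminus\bigcup_{I\in\cA}\mathbf B(\lambda-\alpha_I)$ gives a basis of homogeneous weight vectors of \eqref{quot}. By \eqref{meet}, the elements of $\mathbf B(\lambda)$ which lie in $\mathbf B(\lambda-\alpha_I)$ for all $I\in\cS$ form the set $\mathbf B(\lambda^{\cS})$. Inclusion--exclusion yields
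\[
\ch M_{\cA,\lambda}=\sum_{\cS\subseteq\cA}(-1)^{|\cS|}\ch D(\lambda^{\cS}),
\]
and Theorem~\ref{thmCL} turns this into \eqref{alt}.
\end{proof}

\begin{example}
For $n=3$ and $\wt(\bpi)=\lambda=\varpi_1+\varpi_2+\varpi_3$ the proposition reads
\[
\ch L(\bpi)=\ch W(\lambda)-q\ch W(2\varpi_3)-q\ch W(2\varpi_1)+q^2\ch W(\varpi_2).
\]
The coefficient of $\ch_{\lie h}V(\varpi_2)$ is $(q+q^2)-q^2-q^2+q^2=q$, as found in Section~\ref{section3}.
\end{example}

\section{Lattice points and classical decompositions}\label{section5}

\subsection{} We first rewrite the data of Section~\ref{section3} in terms of columns. Let $\nu\in P^+$ and let $\bmu$ be a multipartition of $\gamma=\sum_ir_i\alpha_i$. Let $c_{i,s}$ be the height of the $s$-th column of $\mu_i$, and put $\gamma_s=\sum_ic_{i,s}\alpha_i$. Counting boxes by columns gives
\[
\sum_j2j\mu_i^j=r_i+\sum_sc_{i,s}^2,\qquad\sum_j\mu_{i+1}(\mu_i^j)=\sum_sc_{i,s}c_{i+1,s},\qquad d(\mu_i)=c_{i,1}.
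\]
Consequently
\begin{equation}\label{columns}
P^{\bmu,\nu}_{s,i}=(\nu-\gamma_1-\dots-\gamma_s,\alpha_i),\qquad|\gamma|-K^\nu_{\bmu}=(\nu,\gamma_1)-\tfrac12\sum_{s\ge1}(\gamma_s,\gamma_s).
\end{equation}

Let $\cX(\nu,\gamma)$ be the finite set of pairs $(\bmu,C)$, where $\bmu$ is a multipartition of $\gamma$ and $C$ is an integer solution of \eqref{c1} with $\nu$ in place of $\lambda$. For $\gamma\notin Q^+$ let $\cX(\nu,\gamma)=\emptyset$.

It makes no difference whether \eqref{c1} is imposed for $1\le r\le r_i$ or for all $r\ge1$. Indeed, for $r>r_i$ we have $m_{i,r}=0$ and $P^{\bmu,\nu}_{r,i}\ge P^{\bmu,\nu}_{r_i,i}$, where $P^{\bmu,\nu}_{0,i}=\nu_i\ge0$. We use the range $r\ge1$ from now on. Taking $r$ large shows that $\cX(\nu,\gamma)$ is empty unless $\nu-\gamma\in P^+$.

Define $\deg_\nu(\bmu,C)=|\gamma|-K^\nu_{\bmu}-\sum d\cdot C_{d,r,i}$, so that \eqref{c3} reads $\deg_\lambda(\bmu,C)=p$. By \eqref{columns},
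\begin{equation}\label{degree}
\deg_\nu(\bmu,C)=\tfrac12(\nu,\nu)-\tfrac12(\nu-\gamma_1,\nu-\gamma_1)-\tfrac12\sum_{s\ge2}(\gamma_s,\gamma_s)-\sum_{i,r,d}d\cdot C_{d,r,i}.
\end{equation}

\subsection{} We recall the fermionic formula for local Weyl modules, which goes back to the formula of Kirillov and Reshetikhin for Kostka polynomials \cite{KR88,KSS02}. The module $W(\nu)$ is a fusion product of fundamental modules \cite{CL06}, so the statement below is the case of fundamental modules in the multiplicity formula of \cite{AK07}. Its right hand side is the fermionic form of \cite{HKOTY} evaluated at $q^{-1}$.

\begin{thm}\label{thmF}
Let $\nu\in P^+$ and $\gamma\in Q^+$ with $\nu-\gamma\in P^+$. Then
\[
[W(\nu):V(\nu-\gamma)]_q=\sum_{\bmu}q^{(\nu,\gamma_1)-\frac12\sum_s(\gamma_s,\gamma_s)}\prod_{i,r}\qbinom{P^{\bmu,\nu}_{r,i}+m_{i,r}}{m_{i,r}}_{q^{-1}},
\]
where $\bmu$ runs over the multipartitions of $\gamma$ with $P^{\bmu,\nu}_{r,i}\ge0$ for all $i$ and all $r\ge1$.\hfill\qed
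\end{thm}

Here $\qbinom{N+m}{m}_q$ is the generating function of partitions with at most $N$ parts, each of size at most $m$. Recording the number $C_d$ of parts equal to $d$, it is the sum of $q^{\sum dC_d}$ over all $(C_1,\dots,C_m)\in\mathbb Z_+^m$ with $\sum C_d\le N$. By \eqref{columns}, the theorem therefore says that
\begin{equation}\label{fermi}
[W(\nu):V(\nu-\gamma)]_q=\sum_{x\in\cX(\nu,\gamma)}q^{\deg_\nu x}.
\end{equation}
This holds for all $\gamma\in Q$, since both sides vanish if $\gamma\notin Q^+$ or $\nu-\gamma\notin P^+$.

\subsection{}\label{deletion} For $x=(\bmu,C)\in\cX(\lambda,\gamma)$ set
\[
Z(x)=\{i\in[1,n]:\ m_{i,1}\ge1\ \text{ and }\ C_{m_{i,1},1,i}=0\}.
\]
Then $x$ violates the inequality for $I$ in \eqref{c2} exactly when $I\subseteq Z(x)$.

\begin{lem}
Let $J\subseteq[1,n]$ be such that $\nu=\lambda-\alpha_J$ is dominant. There is a bijection
\[
\{x\in\cX(\lambda,\gamma):J\subseteq Z(x)\}\longrightarrow\cX(\nu,\gamma-\alpha_J),\qquad x\mapsto x',
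\]
with $\deg_\lambda x=e(\nu)+\deg_\nu x'$.
\end{lem}

\begin{proof}
For each $i\in J$, delete a row of length one from $\mu_i$, and delete the coordinate $C_{m_{i,1},1,i}$, which is zero. This replaces $\gamma_1$ by $\gamma_1-\alpha_J$ and fixes $\gamma_s$ for $s\ge2$. Since $\nu-(\gamma_1-\alpha_J)=\lambda-\gamma_1$, formula \eqref{columns} shows that the right hand sides in \eqref{c1} are unchanged for all $r\ge1$. So are the left hand sides. Hence we obtain a map as stated. Its inverse appends a row of length one and a zero coordinate at each $i\in J$. In \eqref{degree} only the first term changes, and it drops by $e(\nu)$.
\end{proof}

\subsection{} We conclude the proof of Theorem~\ref{genthm}, and with it that of Theorem~\ref{mainthm}. Let $\cX_{\cA}$ be the set of all $x\in\cX(\lambda,\gamma)$ satisfying \eqref{c2}, that is, $I\not\subseteq Z(x)$ for all $I\in\cA$. Apply in turn inclusion--exclusion, Lemma~\ref{deletion} together with \eqref{fermi}, and Proposition~\ref{character}:
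\begin{align*}
\sum_{x\in\cX_{\cA}}q^{\deg_\lambda x}
&=\sum_{\cS\subseteq\cA}(-1)^{|\cS|}\sum_{\substack{x\in\cX(\lambda,\gamma)\\J(\cS)\subseteq Z(x)}}q^{\deg_\lambda x}\\
&=\sum_{\cS\subseteq\cA}(-1)^{|\cS|}\,q^{e(\lambda^{\cS})}\,[W(\lambda^{\cS}):V(\lambda-\gamma)]_q\\
&=[M_{\cA,\lambda}:V(\lambda-\gamma)]_q .
\end{align*}
The coefficient of $q^p$ on the left is the number of pairs $(\bmu,C)$ satisfying \eqref{c1}--\eqref{c3}.\hfill\qed

\begin{rem}
Since specialization preserves characters, summing over $p$ in Theorem~\ref{mainthm} gives the decomposition of $V_q(\bpi)$ under $\mathbf U_q(\lie{sl}_{n+1})$. The irreducible module of highest weight $\wt(\bpi)-\gamma$ occurs $|\cX_{\cA}|$ times.
\end{rem}

\end{document}
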